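# Uplink Capacity of Cell-Free Massive MIMO With Channel Aging Over Spatially Correlated Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng, Zhang, Björnson and Ai proved a lower bound on the uplink capacity of cell-free (CF) massive MIMO with channel aging, spatial correlation and pilot contamination. We improve their bound and prove matching converses. First, a data-aided receiver gives a spectral efficiency (SE) that is at least as large in every configuration. Second, we determine the whole capacity region within a gap that depends only on the number of users, the block length $\tau$ and the largest per-antenna SNR. For Jakes' model with moderate Doppler shifts and $\tau$ at least twice the number of users, the approximation has a closed form. With $L$ access points, every user then obtains $(1-\frac1{2\tau})\log_2L+O(1)$, provided that any two users differ in speed or in normalized spatial correlation. This cannot be improved. Third, as $L\to\infty$, we determine every weighted sum capacity up to a vanishing term, without a linear-independence assumption.

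## I. Introduction

In CF massive MIMO, many access points (APs) jointly receive the signals of the user equipments (UEs) [2], [3]. When the UEs move, pilot-based channel estimates lose accuracy during the resource block. Theorem 1 of Zheng, Zhang, Björnson and Ai [1] quantifies this loss by a closed-form lower bound on the capacity, based on maximum-ratio combining and large-scale fading decoding (LSFD). Related aging analyses appear in [4], [5].

Stronger receivers are known. Minimum mean-square error (MMSE) combining [6], the optimal bilinear equalizer (OBE) [7], [8] and the combiner of [9] overcome pilot contamination when the spatial correlation matrices are linearly independent. Decoded symbols can serve as further pilots [10], and data-aided tracking has been proposed for CF systems [11]. Doppler spectra have been used to separate pilots [12]. These works study particular schemes. To our knowledge, no matching converse is known for the model of [1].

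The closest capacity results are those of Yang and Combes [13], [14], who apply the Clarke–Barron asymptotics [15] to receivers with many antennas. They treat a single transmitter with bounded inputs and a regular parametrization of the output law. A CF uplink has independent transmitters, unequal APs and a singular set of output laws. At high SNR, Morgenshtern et al. [16] and Koliander et al. [17] obtained pre-logs under correlated block fading from Jacobians of polynomial maps. We borrow this technique for achievability. Our finite-$L$ converse adapts Yomdin's method for covering polynomial images [18].

Our contributions are the following.

- We give an achievable SE that dominates [1, Theorem 1] and the pilot-based OBE (Theorem 1).
- We determine the capacity region within a constant gap, uniformly in the numbers of APs and antennas and in the temporal correlations (Theorem 2). For Jakes' model we evaluate it in closed form (Theorem 3). It exceeds the rates of pilot-based linear combining by an unbounded amount.
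- We close the gap as the network grows (Theorem 4).

Section II sets up the model, Section III treats the data-aided receiver, and Section IV contains the capacity results. Section V lists what remains open. The proofs are in the appendices.

**Notation:** $\circ$ and $\otimes$ are the Hadamard and Kronecker products. We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The appendices measure information in nats.

## II. System Model

There are $L$ APs with $N$ antennas each and $K$ single-antenna UEs. A resource block has $\tau$ time instants, and different blocks fade independently. AP $l$ receives

$$\mathbf y_l[n]=\sum_{k=1}^K\mathbf h_{kl}[n]x_k[n]+\mathbf w_l[n],\qquad \mathbf w_l[n]\sim\mathcal{CN}(\mathbf 0,\mathbf I_N).$$

Powers are absorbed into the channels, so the block $\mathbf x_k\in\mathbb C^\tau$ satisfies the average constraint $\mathbb E|\mathbf x_k|^2\le\tau$. Only the channel statistics are known.

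### A. Channel Aging

The channels are jointly circular Gaussian, independent for different pairs $(k,l)$, with

$$\mathbb E\{\mathbf h_{kl}[n]\mathbf h_{kl}^H[m]\}=T_k[n,m]\,\mathbf R_{kl}.$$

Here $\mathbf T_k$ is any real positive semidefinite matrix with unit diagonal. Let $\rho_k[n]=J_0(\omega_kn)$, where $\omega_k=2\pi f_{D,k}T_s$ is the normalized angular Doppler shift. *Jakes' model* is $T_k[n,m]=\rho_k[n-m]$. The analysis in [1] approximates it by referring all channels to one instant $\lambda$, which amounts to

$$T_k[t,n]=\rho_k[\lambda-t]\,\rho_k[n-\lambda],\qquad t<\lambda\le n.\tag{1}$$

Theorems 1, 2 and 4 hold for arbitrary $\mathbf T_k$ and so cover both models.

### B. Capacity Region

Let $\mathbf R_k=\mathrm{diag}(\mathbf R_{k1},\dots,\mathbf R_{kL})$, and stack the received block into a vector $\mathbf y$. For a set $S$ of UEs, define

$$f_S(\mathbf x_S)=\sum_{k\in S}(\mathbf T_k\circ\mathbf x_k\mathbf x_k^H)\otimes\mathbf R_k.\tag{2}$$

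Given the inputs, $\mathbf y\sim\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma)$ with $\boldsymbol\Sigma=\mathbf I+f_S(\mathbf x_S)+f_{S^c}(\mathbf x_{S^c})\succeq\mathbf I$. By the multiple-access coding theorem [19], the capacity region $\mathcal C$ is the closure of the set of nonnegative vectors satisfying

$$\sum_{k\in S}\mathrm{SE}_k\le\frac1\tau I(\mathbf x_S;\mathbf y\mid\mathbf x_{S^c},Q)\quad\text{for all }S,\tag{3}$$

for some time-sharing variable $Q$ and inputs that are independent given $Q$ and meet the power constraints. We also put

$$G_{ki}=\sum_{l=1}^L\mathrm{tr}(\mathbf R_{kl}\mathbf R_{il}),\qquad \mathsf{snr}=\max_l\Big\|\sum_k\mathbf R_{kl}\Big\|.$$

### C. The Known Lower Bound

In [1], UE $k$ sends a pilot $\sqrt{p_k}$ at one instant $t_k\le\tau_p$. From $\lambda=\tau_p+1$ onward it sends $\sqrt{q_k}s_k[n]$ with $s_k[n]\sim\mathcal{CN}(0,1)$. Let $\mathcal P_k=\{i:t_i=t_k\}$ and

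$$\boldsymbol\Psi_{kl}=\Big(\mathbf I+\sum_{i\in\mathcal P_k}p_i\mathbf R_{il}\Big)^{-1},\qquad \mathbf Q_{kil}=\rho_k[\lambda-t_k]\rho_i[\lambda-t_k]\sqrt{p_kp_i}\,\mathbf R_{il}\boldsymbol\Psi_{kl}\mathbf R_{kl}.$$

For LSFD weights $a_l$, Theorem 1 of [1] gives $\mathrm{SE}_k^{\rm CF}=\frac1\tau\sum_{n=\lambda}^\tau\log_2(1+\mathrm{SINR}_k^{\rm CF}[n])$, where

$$\mathrm{SINR}^{\rm CF}_k[n]=\frac{q_k\rho_k^2[n-\lambda]\,\big|\sum_la_l^*\mathrm{tr}\,\mathbf Q_{kkl}\big|^2}{\sum_{i\in\mathcal P_k\setminus\{k\}}q_i\rho_i^2[n-\lambda]\big|\sum_la_l^*\mathrm{tr}\,\mathbf Q_{kil}\big|^2+\sum_l|a_l|^2\,\mathrm{tr}\big(\mathbf Q_{kkl}(\mathbf I+\sum_iq_i\mathbf R_{il})\big)}.\tag{4}$$

## III. Data-Aided Uplink Reception

We keep the signals of Section II-C, with one code per UE and time instant. The instants are decoded in order, as in [10], so all earlier symbols are known at instant $n$.

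Let $\mathbf y[n]$ collect the signals of all APs at instant $n$. Let $\mathbf y_<$ stack $\mathbf y[1],\dots,\mathbf y[n-1]$, and let $\boldsymbol\Sigma_<$ be its covariance given the earlier symbols. Define

$$\bar{\boldsymbol\Sigma}=\mathbf I+\sum_iq_i\mathbf R_i,\qquad \mathbf U_i=\sqrt{q_i}\,\big(T_i[m,n]x_i[m]\big)_{m<n}\otimes\mathbf R_i,$$

and the $K\times K$ matrix $[\mathbf A_n]_{ki}=\mathrm{tr}(\mathbf U_k^H\boldsymbol\Sigma_<^{-1}\mathbf U_i\bar{\boldsymbol\Sigma}^{-1})$.

**Theorem 1.** *The SEs*

$$\mathrm{SE}_k^{\rm DA}=\frac1\tau\sum_{n=\lambda}^\tau\mathbb E\Big\{-\log_2\big[(\mathbf I+\mathbf A_n)^{-1}\big]_{kk}\Big\}\tag{5}$$

*are simultaneously achievable. For every realization of the earlier symbols, $1/[(\mathbf I+\mathbf A_n)^{-1}]_{kk}-1$ is the largest use-and-then-forget SINR of any statistic $\mathbf y_<^H\mathbf B\mathbf y[n]$. Hence (5) is at least the SE of every pilot-based bilinear equalizer. Under (1), $\mathrm{SE}_k^{\rm DA}\ge\mathrm{SE}_k^{\rm CF}$ for all LSFD weights.*

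*Proof:* See Appendix A.

**Corollary 1.** *For $n>\lambda$, let*

$$[\mathbf C_n]_{ki}=q_kq_iT_k[n-1,n]T_i[n-1,n]\,\mathrm{tr}(\mathbf R_k\bar{\boldsymbol\Sigma}^{-1}\mathbf R_i\bar{\boldsymbol\Sigma}^{-1})$$

*and $\gamma_k[n]=1/[(\mathbf I+\mathbf C_n)^{-1}]_{kk}-1$. The $n$th term of the sum in (5) is at least $\log_2(1+0.45\,\gamma_k[n])$.*

*Proof:* See Appendix A.

In Jakes' model, $\gamma_k[n]$ does not depend on $n$ and involves only the one-sample correlations $J_0(\omega_i)$. For a moving UE, $\mathrm{SE}^{\rm CF}_k\to0$ as $\tau\to\infty$, whereas $\liminf\mathrm{SE}_k^{\rm DA}\ge\log_2(1+0.45\gamma_k)$.

**Remark 1.** One can give up the explicit form and use the linear MMSE estimate of $s_k[n]$ from $\mathbf y[n]$, conditioned on all earlier symbols and signals. Its error, averaged over any part of this side information, is at most the error obtained without that part. By Jensen's inequality, the resulting SE dominates (5) and every pilot-based linear combiner, including those of [3], [9]. This observation is standard. The next section shows how much any scheme can achieve.

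## IV. Uplink Capacity Region

### A. Capacity Within a Constant Gap

Write $\mathbf x_S=(\xi_{\rm re}+\mathrm i\,\xi_{\rm im})/\sqrt2$, with real coordinates $\xi\in\mathbb R^d$ and $d=2\tau|S|$. Let $\mathbf J_S(\xi)$ be the Jacobian of $f_S$, where Hermitian matrices carry the Frobenius norm. For the tangent vector corresponding to $(\mathbf v_k)_{k\in S}$,

$$|\mathbf J_Sv|^2=\sum_{k,i\in S}G_{ki}\,\mathrm{tr}(\mathbf H_k\mathbf H_i),\qquad \mathbf H_k=\mathbf T_k\circ(\mathbf v_k\mathbf x_k^H+\mathbf x_k\mathbf v_k^H).$$

The deployment therefore enters the following function only through the $K\times K$ matrix $(G_{ki})$:

$$\Phi(S)=\frac1{2\tau}\,\mathbb E\log_2\det(\mathbf I+\mathbf J_S^T\mathbf J_S),\qquad \xi\sim\mathcal N(\mathbf 0,\mathbf I_d).\tag{6}$$

**Theorem 2.** *Let $\Delta_+=21+\log_2(K\tau^4)$ and $\Delta_-=2\log_2\big(20K\tau^2(1+\mathsf{snr})\big)$. The following hold for all $L$, $N$, $K$, $\tau$, $\mathbf R_{kl}$ and $\mathbf T_k$.*

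*(a) Every point of $\mathcal C$ satisfies $\sum_{k\in S}\mathrm{SE}_k\le\Phi(S)+|S|\Delta_+$ for all $S$.*

*(b) If $\sum_{k\in S}\mathrm{SE}_k\le\Phi(S)$ for all $S$, then the vector with entries $\max\{\mathrm{SE}_k-\Delta_-,0\}$ lies in $\mathcal C$. It is achieved by i.i.d. Gaussian inputs without pilots.*

*Proof:* See Appendix B.

**Remark 2.** The constants are not optimized and are large. Their role is to be independent of $L$, $N$ and the shape of the correlations. Some dependence on $\mathsf{snr}$ is necessary: for $K=L=N=\tau=1$, $\Phi$ grows like $\log\mathsf{snr}$, while the capacity grows like $\log\log\mathsf{snr}$ [20].

### B. Closed Form for Jakes' Model

Assume $G_{kk}>0$ for all $k$. We measure how distinguishable two UEs are by

$$\delta_{ij}^2=1-\frac{G_{ij}}{\sqrt{G_{ii}G_{jj}}}+(\omega_i^2-\omega_j^2)^2.$$

It vanishes exactly when $\mathbf R_i$ and $\mathbf R_j$ are proportional and the two speeds are equal. Let $m_{ij}=\min\{G_{ii},G_{jj}\}$.

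**Theorem 3.** *In Jakes' model, suppose that $\tau\ge2K$ and $0\le\omega_k\le1/K$. Then*

$$\Phi(S)=\Big(1-\frac1{2\tau}\Big)\sum_{k\in S}\log_2(1+G_{kk})-\frac1\tau\sum_{\substack{i,j\in S\\ i<j}}\log_2\frac{1+m_{ij}}{1+m_{ij}\delta_{ij}^2}+O(1),\tag{7}$$

*where the error is bounded by a function of $K$ and $\tau$ alone.*

*Proof:* See Appendix C.

The hypotheses include the values $K=20$, $\tau=200$ and $f_DT_s\le0.002$ used in [1]. Inserting (7) into Theorem 2 gives the scaling of the whole region.

**Corollary 2.** *Under the hypotheses of Theorem 3, let $L\to\infty$ with $K$, $N$, $\tau$ fixed, $\mathsf{snr}$ bounded and $G_{kk}\ge cL$ for some $c>0$. Suppose that each $\delta_{ij}$ is either zero or bounded away from zero. Let $t(S)$ count the unordered pairs in $S$ with $\delta_{ij}=0$. Up to $O(1)$, the capacity region is*

$$\sum_{k\in S}\mathrm{SE}_k\le\Big[|S|\Big(1-\frac1{2\tau}\Big)-\frac{t(S)}\tau\Big]\log_2L\quad\text{for all }S.$$

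*If no $\delta_{ij}$ is zero, all UEs simultaneously achieve $(1-\frac1{2\tau})\log_2L-O(1)$, and no UE can exceed this by more than $O(1)$.*

**Remark 3.** The scheme of Section II-C has pre-log at most $1-\tau_p/\tau$, so it is never optimal. If two pilot-sharing UEs have proportional $\mathbf R_i$, their channel estimates are parallel. The SINR of every pilot-based linear combiner, including (4), is then bounded in $L$ whenever the interferer's temporal correlation is nonzero. Corollary 2 gives both UEs the full pre-log as soon as their speeds differ.

Moreover, if all $K$ UEs have proportional spatial correlation, the sum pre-log is $K-K^2/(2\tau)$ when they are static and $K-K/(2\tau)$ when their speeds are distinct. In this case aging increases the capacity. A high-SNR phenomenon of the same kind was found in [17].

### C. Capacity Up to a Vanishing Term

Fix $K$, $N$, $\tau$ and the $\mathbf T_k$. Let $\mathcal D$ be a compactly supported distribution on $K$-tuples $\mathsf R=(\mathsf R_1,\dots,\mathsf R_K)$ of positive semidefinite $N\times N$ matrices, with no $\mathsf R_k$ almost surely zero. We assume that the tuples $\mathsf R^{(l)}=(\mathbf R_{1l},\dots,\mathbf R_{Kl})$ lie in its support and that their empirical distribution converges weakly to $\mathcal D$. This holds almost surely when the AP statistics are drawn independently from $\mathcal D$.

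Let $\mathcal E$ be the finite-dimensional space of functions $u(\mathsf R)=\sum_k\mathbf H_k\otimes\mathsf R_k$ on that support, with $\mathbf H_k$ Hermitian and $|u|^2=\mathbb E_{\mathcal D}\|u(\mathsf R)\|_F^2$. Formula (2) defines elements $z=f_S(\mathbf x_S)$ and $z^c=f_{S^c}(\mathbf x_{S^c})$ of $\mathcal E$.

The closure $V_S$ of the range of $z$ is a semialgebraic set. Its dimension $r(S)$ is the maximal rank of the Jacobian of $f_S$. Under the hypotheses of Theorem 3, $r(S)=|S|(2\tau-1)-2t(S)$.

The Fisher information per AP is the quadratic form

$$F(u)=\mathbb E_{\mathcal D}\,\mathrm{tr}\Big[\big((\mathbf I+z+z^c)^{-1}u\big)^2\Big].$$

Let $F_S$ be its restriction to the tangent space of $V_S$ at $z$. For independent inputs, put

$$\mathcal I_S=h_S(z)+\tfrac12\,\mathbb E\log_2\det F_S.$$

Here $h_S$ is the differential entropy with respect to the $r(S)$-dimensional Hausdorff measure on $V_S$. We set $\mathcal I_S=-\infty$ if $z$ has no density. With time sharing, $\mathcal I_S(Q)$ denotes the average of the conditional values.

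**Theorem 4.** *Fix weights and order the UEs so that $\mu_1\ge\dots\ge\mu_K\ge\mu_{K+1}=0$. Let $S_j=\{1,\dots,j\}$ and $\alpha_j=\mu_j-\mu_{j+1}$. As $L\to\infty$,*

$$\max_{\mathcal C}\sum_k\mu_k\mathrm{SE}_k=\frac1{2\tau}\sum_j\alpha_jr(S_j)\log_2\frac L{2\pi e}+\frac1\tau\sup\sum_{j:\alpha_j>0}\alpha_j\mathcal I_{S_j}(Q)+o(1).\tag{8}$$

*The supremum is over the input distributions allowed in (3), with $Q$ taking at most $K+2$ values. It is finite and does not depend on $L$.*

*Proof:* See Appendix D.

For $K=1$, the optimization in (8) is the tilted Jeffreys problem of [13]. For $K>1$, the inputs must be independent and the map from the inputs to $z$ may have nontrivial fibers. Both effects are contained in (8).

## V. Conclusions

We improved the lower bound of [1] and characterized the capacity region that it approximates: within a constant for every deployment, and up to a vanishing term for large networks. For Jakes' model in the regime of Theorem 3, neither aging nor pilot reuse limits the pre-log. A loss beyond $1/(2\tau)$ per UE occurs only for pairs that agree in both speed and normalized spatial correlation.

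The exact capacity at finite $L$ remains open. The gap in Theorem 2 is too large to give numerical estimates for networks of practical size, where Theorem 1 is the usable bound. We have not obtained a rate of convergence in Theorem 4, a characterization that is uniform in the SNR, or a downlink counterpart.

## Appendix A: Proof of Theorem 1 and Corollary 1

*1) The optimal statistic.* Condition on the earlier symbols and let $\hat s(\mathbf B)=\mathbf y_<^H\mathbf B\mathbf y[n]$. Define the inner product $\langle\mathbf B',\mathbf B\rangle=\mathrm{tr}(\mathbf B'^H\boldsymbol\Sigma_<\mathbf B\bar{\boldsymbol\Sigma})$ and the matrices $\mathbf B_i=\boldsymbol\Sigma_<^{-1}\mathbf U_i\bar{\boldsymbol\Sigma}^{-1}$.

Given all symbols, the cross-covariance of $\mathbf y_<$ and $\mathbf y[n]$ is $\sum_is_i^*[n]\mathbf U_i$. The covariance of $\mathbf y[n]$ has mean $\bar{\boldsymbol\Sigma}$ over the current symbols. The Gaussian fourth-moment formula therefore gives

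$$\hat s(\mathbf B)=\sum_i\langle\mathbf B_i,\mathbf B\rangle s_i[n]+e(\mathbf B),\qquad \mathbb E\{e(\mathbf B)e^*(\mathbf B')\}=\langle\mathbf B',\mathbf B\rangle,$$

with $e(\mathbf B)$ uncorrelated with the current symbols. Thus

$$\mathrm{SINR}_k(\mathbf B)=\frac{|\langle\mathbf B_k,\mathbf B\rangle|^2}{\sum_{i\ne k}|\langle\mathbf B_i,\mathbf B\rangle|^2+\langle\mathbf B,\mathbf B\rangle}.\tag{9}$$

A component of $\mathbf B$ orthogonal to all $\mathbf B_i$ only increases the denominator, so we may restrict $\mathbf B$ to their span. The vector $(\hat s(\mathbf B_j))_j$ equals $\mathbf A_n^T\mathbf s[n]$ plus uncorrelated noise of covariance $\mathbf A_n^T$. The linear MMSE error for $s_k[n]$ is therefore $\varepsilon_k=[(\mathbf I+\mathbf A_n)^{-1}]_{kk}$, and the maximum of (9) is $1/\varepsilon_k-1$.

Since $s_k[n]$ is Gaussian and independent of the earlier symbols, the maximum-entropy bound shows that $\mathbb E\{-\ln\varepsilon_k\}$ is achievable at instant $n$. Decoding the instants in order proves (5).

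*2) Comparison with (4).* A pilot-based bilinear equalizer corresponds to a deterministic $\mathbf B$ supported on the pilot instants. In particular, let $\mathbf B$ vanish outside the block row $t_k$, and let that block be $\mathrm{diag}_l\big(a_l^*\rho_k[\lambda-t_k]\sqrt{p_k}\,\boldsymbol\Psi_{kl}\mathbf R_{kl}\big)$. Under (1),

$$\langle\mathbf B_i,\mathbf B\rangle=\sqrt{q_i}\,\rho_i[n-\lambda]\sum_la_l^*\mathrm{tr}\,\mathbf Q_{kil}\qquad(i\in\mathcal P_k),$$

and this inner product is zero for other $i$. Also, $\langle\mathbf B,\mathbf B\rangle$ is the last sum in the denominator of (4). Hence (9) equals (4).

*3) The corollary.* Restrict $\mathbf B$ to the block row $n-1$. If all $s_i[n-1]$ equal one, step 1 applied to $\mathbf y[n-1]$ alone gives a matrix $\mathbf B$ with SINR $\gamma_k[n]$. Use this fixed matrix for all symbol values, and put $t=|s_k[n-1]|^2$.

The numerator of (9) is multiplied by $t$. The denominator, averaged over the other UEs' symbols, is multiplied by at most $\max\{1,t\}$. Both $x\mapsto\ln(1+a/x)$ and $x\mapsto\ln(1+ae^x)$ are convex, so the $n$th term is at least

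$$\mathbb E\ln\big(1+\min\{1,t\}\gamma_k[n]\big)\ge\ln\big(1+e^{\mathbb E\ln\min\{1,t\}}\gamma_k[n]\big).$$

Finally, $\mathbb E\ln\min\{1,t\}=\int_0^1e^{-t}\ln t\,dt>-0.797>\ln0.45$. ∎

## Appendix B: Proof of Theorem 2

Fix a nonempty $S$. The map $f_S$ takes values in the real space of matrices $\sum_{k\in S}\mathbf H_k\otimes\mathbf R_k$ with $\mathbf H_k$ Hermitian. Its dimension $D$ is at most $|S|\tau^2=d\tau/2$. In an orthonormal basis $\mathbf E_1,\dots,\mathbf E_D$, it becomes a homogeneous quadratic map $f:\mathbb R^d\to\mathbb R^D$.

For index sets with $|\alpha|=|\beta|=j$, the minor $P_{\alpha\beta}=\det(\partial f_\alpha/\partial\xi_\beta)$ is homogeneous of degree $j$. The empty minor equals one. Set

$$W=\max_{\alpha,\beta}\max_{|\xi|=1}|P_{\alpha\beta}(\xi)|\ge1.$$

We use Bézout's theorem in the following form: $j$ equations of degree at most two in $j$ unknowns have at most $2^j$ nonsingular solutions.

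*1) Comparison of $\Phi$ and $W$.* Let $P\ne0$ be homogeneous of degree $j$, and let the unit vector $e$ maximize $|P|$. Along each line parallel to $e$, we can factor $P=P(e)\prod_{i=1}^j(t-t_i)$. For standard normal $t$ and any $t_i\in\mathbb C$, we have $\mathbb E\ln|t-t_i|\ge\mathbb E\ln|t|>-\ln2$. Hence

$$\mathbb E\ln|P(\xi)|\ge\ln|P(e)|-j\ln2.\tag{10}$$

By the Cauchy–Binet formula, $\det(\mathbf I+\mathbf J_S^T\mathbf J_S)=\sum_{\alpha,\beta}P_{\alpha\beta}^2$. This sum has $\binom{D+d}d\le(3e\tau/2)^d$ terms, each at most $W^2(1+|\xi|^2)^d$. Using (10), Jensen's inequality and $1+d\le3K\tau$, we get

$$\ln W-d\ln2\le\tau\Phi(S)\le\ln W+\tfrac d2\ln\big(\tfrac92eK\tau^2\big).\tag{11}$$

*2) Achievability.* Let all inputs be i.i.d. $\mathcal{CN}(0,1)$, and form

$$Z_a=\mathbf y^H\mathbf E_a\mathbf y-\mathrm{tr}\big(\mathbf E_a(\mathbf I+f_{S^c}(\mathbf x_{S^c}))\big).$$

Given the inputs, $Z_a$ has mean $f_a(\xi)$ and variance $\mathrm{tr}((\mathbf E_a\boldsymbol\Sigma)^2)\le\|\boldsymbol\Sigma\|^2$. Since $\mathbf T_k\circ\mathbf x_k\mathbf x_k^H\preceq|\mathbf x_k|^2\mathbf I$, we have $\|\boldsymbol\Sigma\|\le1+\mathsf{snr}\max_k|\mathbf x_k|^2$. Also $\mathbb E|\mathbf x_k|^4\le2\tau^2$. Therefore

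$$\mathbb E(Z_a-f_a)^2\le\sigma^2:=2K\tau^2(1+\mathsf{snr})^2.$$

Choose $(\alpha,\beta)$ attaining $W$. For fixed $\xi_{\beta^c}$, each value of the map $\xi_\beta\mapsto f_\alpha$ has at most $2^j$ nonsingular preimages. The change-of-variables formula gives

$$h(f_\alpha\mid\xi_{\beta^c})\ge\tfrac j2\ln(2\pi e)+\mathbb E\ln|P_{\alpha\beta}|-j\ln2,$$

because the conditional entropy of the preimage is at most $j\ln2$. By the chain rule, data processing and (10),

$$I(\mathbf x_S;\mathbf y\mid\mathbf x_{S^c})\ge I(f_\alpha;Z_\alpha\mid\xi_{\beta^c},\mathbf x_{S^c})\ge h(f_\alpha\mid\xi_{\beta^c})-\tfrac j2\ln(2\pi e\sigma^2)\ge\ln W-d\ln(4\sigma).$$

The final bound is trivial if $j=0$. By (11) and $d/2=\tau|S|$,

$$\tfrac1\tau I(\mathbf x_S;\mathbf y\mid\mathbf x_{S^c})\ge\Phi(S)-|S|\ln\big(144eK^2\tau^4(1+\mathsf{snr})^2\big).$$

As $144e<400$, the loss is at most $|S|\Delta_-$ bits. For part (b), apply this inequality to the UEs in $S$ with $\mathrm{SE}_k>\Delta_-$, and use that the mutual information is monotone in $S$.

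*3) A covering lemma.* The following is a weighted version, with explicit constants, of the critical-point argument of [18].

**Lemma 1.** *Let $g:\mathbb R^d\to\mathbb R^m$ have polynomial components of degree at most two, the first $d$ of which are $\xi_1,\dots,\xi_d$. Suppose that all Jacobian minors of $g$ have modulus at most $Me^{|\xi|^2/4}$. Then there is a countable set $\Xi\subset\mathbb R^d$ such that every $\xi$ admits $\xi'\in\Xi$ with $\max_i|g_i(\xi)-g_i(\xi')|\le1$, and*

$$\sum_{\xi'\in\Xi}e^{-|\xi'|^2/2}\le M(4\sqrt\pi)^d\binom{m+d}d.$$

*Proof:* By Sard's theorem, choose $c\ne0$ that is a regular value of $(\xi,\theta)\mapsto\sum_{i\in\alpha}\theta_i\nabla g_i(\xi)$ for every $\alpha$ with $1\le j=|\alpha|\le d$. The preimage $\mathcal W_\alpha$ of $c$ is a smooth $j$-dimensional manifold or is empty.

Let $u$ be uniform on $[0,1)^m$. Almost surely, all points of $u_\alpha+\mathbb Z^{|\alpha|}$ are regular values of $g_\alpha$, for every index set $\alpha$. The cells $\{\xi:\ \nu+u\le g(\xi)\le\nu+u+\mathbf 1\}$, $\nu\in\mathbb Z^m$, are compact and cover $\mathbb R^d$. Let $\Xi$ contain one minimizer of $c\cdot\xi$ from each nonempty cell. This set has the covering property.

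At a minimizer, the active constraints $\alpha$ have independent gradients. By Lagrange's rule, the minimizer lifts to a point of $\mathcal W_\alpha$ at which $g_\alpha\in u_\alpha+\mathbb Z^j$. By the area formula, the expected total weight of such points is

$$\int_{\mathcal W_\alpha}e^{-|\xi|^2/2}|dg_\alpha|\le M\sum_{|\beta|=j}\int_{\mathcal W_\alpha}e^{-|\xi_\beta|^2/4}|d\xi_\beta|.$$

Here we expanded the $j$-form $dg_\alpha=\sum_\beta\det(\partial g_\alpha/\partial\xi_\beta)\,d\xi_\beta$.

For almost every value of $\xi_\beta$, the corresponding points of $\mathcal W_\alpha$ are nonsingular solutions of $d$ equations of degree at most two in the $d$ unknowns $(\xi_{\beta^c},\theta)$. There are at most $2^d$ of them. Each integral on the right is therefore at most $2^d(4\pi)^{j/2}\le(4\sqrt\pi)^d$.

The number of pairs $(\alpha,\beta)$ is at most $\sum_j\binom mj\binom dj=\binom{m+d}d$. Some admissible $u$ gives a total weight no larger than the mean. ∎

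*4) Converse.* Apply the lemma to $g=(\xi,\sqrt\tau f(\xi))$. Its minors are bounded by $W\tau^{d/2}\max\{1,|\xi|\}^d$, so we may take $M=W(2d\tau/e)^{d/2}$. Since $\binom{2d+D}d\le(5e\tau/2)^d$, the total weight $\Omega$ of $\Xi$ is at most $M(10\sqrt\pi e\tau)^d$.

For $\boldsymbol\Sigma,\boldsymbol\Sigma'\succeq\mathbf I$, bounding the divergence by its symmetrization gives

$$\mathrm{KL}\big(\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma)\,\|\,\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma')\big)\le\mathrm{tr}\big(\boldsymbol\Sigma'^{-1}(\boldsymbol\Sigma-\boldsymbol\Sigma')\boldsymbol\Sigma^{-1}(\boldsymbol\Sigma-\boldsymbol\Sigma')\big)\le\|\boldsymbol\Sigma-\boldsymbol\Sigma'\|_F^2.\tag{12}$$

Given $\mathbf x_{S^c}$, mix the output laws of the points $\xi'\in\Xi$ with weights $e^{-|\xi'|^2/2}/\Omega$. For each $\xi$, the point $\xi'$ from the lemma satisfies $|f(\xi)-f(\xi')|^2\le D/\tau\le d/2$ and $|\xi'|^2\le2|\xi|^2+2d$. The divergence of the true output law from the mixture is thus at most $d/2+|\xi|^2+d+\ln\Omega$.

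Mutual information is at most the expected divergence from any reference law, and $\mathbb E|\xi|^2\le d$. With (11) and $d\le2K\tau$, this yields

$$I(\mathbf x_S;\mathbf y\mid\mathbf x_{S^c},Q)\le\ln\Omega+\tfrac52d\le\tau\Phi(S)+\tfrac d2\ln(1600\pi e^6K\tau^4).$$

Since $1600\pi e^6<2^{21}$, part (a) follows. ∎

## Appendix C: Proof of Theorem 3

Deleting UEs preserves the hypotheses, so let $S=\{1,\dots,K\}$. Put $g_k=\sqrt{G_{kk}}$ and $\hat{\mathbf R}_k=\mathbf R_k/g_k$, and order the UEs so that $g_1\ge\dots\ge g_K$. The positive constants $c,C$ below depend only on $K$ and $\tau$. Let $p=\det(\mathbf I+\mathbf J_S^T\mathbf J_S)$ and

$$\Theta=\prod_k(1+g_k^2)^{2\tau-1}\prod_{i<j}\Big(\frac{1+g_j^2\delta_{ij}^2}{1+g_j^2}\Big)^2.$$

By (11), we must show $c\Theta\le W^2\le C\Theta$. The polynomial $p=\sum P_{\alpha\beta}^2$ has degree at most $2d$, and all norms on such polynomials are equivalent. It therefore suffices to prove $p\le C\Theta$ on a fixed open set and $p\ge c\Theta$ at one fixed point.

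*1) Upper bound.* Let $|\mathbf x_k-\mathbf e_k|<1/(2K)$ for all $k$, where the $\mathbf e_n$ are the standard unit vectors. Then $\mathbf x_1,\dots,\mathbf x_K,\mathbf e_{K+1},\dots,\mathbf e_\tau$ is a uniformly well-conditioned basis of $\mathbb C^\tau$. We use the following real basis of tangent vectors, where $\zeta\in\{1,\mathrm i\}$ and unlisted components are zero.

- $\mathbf v_k=\mathrm i\mathbf x_k$. The image under $\mathbf J_S$ is zero.
- $\mathbf v_k=\mathbf x_k$, and $\mathbf v_k=\zeta\mathbf e_n$ for $n>K$. The images have norm at most $Cg_k$.
- $\mathbf v_i=\zeta\mathbf x_j$ for $i<j$. The images have norm at most $Cg_i$.
- $\mathbf v_j=\zeta\mathbf x_i$ together with $\mathbf v_i=-\zeta^*(g_j/g_i)\mathbf x_j$, for $i<j$.

With $\mathbf H=\zeta\mathbf x_i\mathbf x_j^H+\zeta^*\mathbf x_j\mathbf x_i^H$, the image of a vector of the last type is

$$g_j\big[(\mathbf T_j\circ\mathbf H)\otimes\hat{\mathbf R}_j-(\mathbf T_i\circ\mathbf H)\otimes\hat{\mathbf R}_i\big].$$

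Its norm is at most $Cg_j\delta_{ij}$, because $\|\hat{\mathbf R}_i-\hat{\mathbf R}_j\|_F^2\le2\delta_{ij}^2$ and $J_0(\omega n)$ is a smooth function of $\omega^2$.

The basis vectors are bounded. Their determinant is bounded away from zero, since vectors of the last type differ from the product basis only by combinations of vectors of the third type. Hadamard's inequality for $\mathbf I+\mathbf J_S^T\mathbf J_S$ in this basis gives

$$p\le C\prod_k(1+g_k^2)^{2(\tau-K)+1}\prod_{i<j}(1+g_i^2)^2(1+g_j^2\delta_{ij}^2)^2=C\Theta.$$

*2) Lower bound.* Let $\mathbf x_k$ be the indicator vector of $A_k=\{2k-1,2k\}$. The $(n,m)$ block of the differential of $f_S$ is

$$\sum_k\rho_k[n-m]\big(v_k[n]x_k^*[m]+x_k[n]v_k^*[m]\big)\mathbf R_k.$$

At this point, $|\mathbf J_Sv|^2$ splits over three kinds of disjoint groups of variables, so $p$ factorizes.

(i) For $n>2K$, the variable $v_k[n]$ has coefficient at least $cg_k^2\sum_{m\in A_k}\rho_k^2[n-m]$. The last sum is bounded below by compactness, because $\omega_k\le1$ and consecutive zeros of $J_0$ are more than one apart. These variables contribute at least $c(1+g_k^2)^{2(\tau-2K)}$.

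(ii) The variables $v_k[n]$, $n\in A_k$, enter through $\rho_k[n-m](v_k[n]+v_k^*[m])\mathbf R_k$ with $n,m\in A_k$. This map has real rank three and $\rho_k[1]\ge J_0(1)>0$. It contributes at least $c(1+g_k^2)^3$.

(iii) For $i<j$, put $a_n=g_jv_j[n]$ for $n\in A_i$ and $b_m=g_iv_i^*[m]$ for $m\in A_j$. All lags involved are below $2K$, so the correlations lie in $[J_0(2),1]\subset(0,1]$. With $r(s)=\rho_j[s]/\rho_i[s]$, the contribution to $|\mathbf J_Sv|^2$ is comparable to the Hermitian form

$$E(a,b)=\sum_{n\in A_i,\,m\in A_j}\big\|r(m-n)a_n\hat{\mathbf R}_j+b_m\hat{\mathbf R}_i\big\|_F^2.$$

Let $\vartheta=\mathrm{tr}(\hat{\mathbf R}_i\hat{\mathbf R}_j)\in[0,1]$. Each term equals $\vartheta|ra_n+b_m|^2+(1-\vartheta)(|ra_n|^2+|b_m|^2)$. Hence

$$E\ge c\sum_{n,m}|r(m-n)a_n+b_m|^2+c(1-\vartheta)(|a|^2+|b|^2).\tag{13}$$

The four linear forms in (13) have determinant $\pm\big(r(s)^2-r(s-1)r(s+1)\big)$, where $s=2(j-i)$. The product formula for $J_0$ gives $\ln J_0(t)=-\sum_{q\ge1}c_qt^{2q}$ for $|t|\le2$, with all $c_q>0$ and $c_1=1/4$. All terms of the second difference of $\ln r$ therefore have the same sign, and the first has modulus $|\omega_i^2-\omega_j^2|/2$.

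It follows that the determinant has modulus at least $c|\omega_i^2-\omega_j^2|$. The coefficients are bounded, so the smallest singular value obeys a bound of the same form. Thus $E\ge c\delta_{ij}^2(|a|^2+|b|^2)$.

If one of the four variables is zero, the linear forms determine the other three with bounded coefficients. Hence $E\ge c(|a|^2+|b|^2)$ on every coordinate hyperplane. All principal minors of $E$ of order at most three are then at least $c$, and interlacing gives $\det E\ge c\delta_{ij}^2$.

With $\boldsymbol\Gamma=\mathrm{diag}(g_j,g_j,g_i,g_i)$, expansion in principal minors gives

$$\det(\mathbf I+\boldsymbol\Gamma E\boldsymbol\Gamma)\ge c(1+g_i^2)^2(1+g_j^2)(1+g_j^2\delta_{ij}^2).$$

The real determinant is the square of this complex one. Multiplying the contributions (i)–(iii), and using $2(\tau-2K)+3+4(K-1)=2\tau-1$, we obtain $p\ge c\Theta$. ∎

## Appendix D: Proof of Theorem 4

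Fix a nonempty $S$. Write $V=V_S$, $r=r(S)$ and $I_L=I(\mathbf x_S;\mathbf y\mid\mathbf x_{S^c})=I(z;\mathbf y\mid z^c)$. Let $\mathcal H$ be the $r$-dimensional Hausdorff measure on $V$. Constants do not depend on $L$.

We use two facts from semialgebraic geometry.

- For a fixed semialgebraic set of dimension $j$, its part in any ball of radius $t$ can be covered by $C(t/\epsilon)^j$ balls of radius $\epsilon\le t$ [18, Ch. 5]. In particular, $\mathcal H(B(u,t))\le Ct^r$ for all centers $u$.
- $V$ is the disjoint union of a smooth $r$-manifold $V_{\rm reg}$, open in $V$, and a semialgebraic set $V_{\rm sing}$ of dimension less than $r$ [21, Ch. 9].

Since $\mathcal E$ is finite-dimensional, $L^{-1}\sum_l\|u(\mathsf R^{(l)})\|_F^2\to|u|^2$ uniformly on bounded sets. We also have $-C\ln(2+|\mathbf x|)\le\ln\det F_S\le0$.

*1) Local expansion.* This step follows the Laplace method of [15]. Let $(z_L,z_L^c)\to(z,z^c)$ with $z\in V_{\rm reg}$. Draw $\mathbf y$ under $(z_L,z_L^c)$, and let $\ell$ be the log-likelihood as a function of the first parameter.

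The function $\ell$ is a sum of $L$ independent Gaussian log-densities. Near $z$, the first three derivatives of the $l$th term are bounded by $C(1+|\mathbf y_l|^2)$, where $\mathbf y_l$ is the block received at AP $l$. Taylor's formula, the law of large numbers and Lyapunov's central limit theorem give

$$\ell(z_L+u/\sqrt L)-\ell(z_L)=\langle u,\Delta_L\rangle-\tfrac12F(u)+e_L(u).$$

Here $\Delta_L$ is bounded in mean square and converges in law to a centered Gaussian $\Delta$ with covariance form $F$. For each fixed $a$, $\sup_{|u|\le a}|e_L(u)|\to0$ in mean square. Define

$$\Lambda_{L,a}=\ln\Big[L^{r/2}\int_{V\cap B(z_L,a/\sqrt L)}e^{\ell(z')-\ell(z_L)}\,d\mathcal H(z')\Big].$$

The rescaled manifold $\sqrt L(V-z_L)$ converges locally to the tangent space $T_zV$. Thus $\Lambda_{L,a}$ is bounded in mean square and converges in law to

$$\Lambda_a=\ln\int_{u\in T_zV,\ |u|\le a}e^{\langle u,\Delta\rangle-F(u)/2}\,du.$$

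Its mean therefore converges as well. Monotone convergence and a Gaussian integral give

$$\mathbb E\Lambda_a\uparrow\kappa(z,z^c):=\tfrac r2\ln(2\pi e)-\tfrac12\ln\det F_S\qquad(a\to\infty).\tag{14}$$

*2) Upper bound.* Let product input laws with bounded second moments converge weakly to a law $\pi$. We claim that

$$\limsup\big(I_L-\tfrac r2\ln L\big)\le\mathcal I_S(\pi)-\tfrac r2\ln(2\pi e).\tag{15}$$

Given $z^c$, mix the output laws according to $(1-2\eta)\varphi\mathcal H+\eta\nu_1+\eta\nu_2$, where $0<\eta<1/2$ and the components are as follows.

- $\varphi$ is a positive continuous probability density on $V_{\rm reg}$.
- For $j=1,2,\dots$, the measure $\nu_1$ spreads mass $2^{-j}$ uniformly over an $L^{-1/2}$-net of $V\cap B(0,2^j)$ with at most $C(2^j\sqrt L)^r$ points.
- For fixed $t,\epsilon>0$ with $\epsilon\le t$ and large $L$, the measure $\nu_2$ is uniform on an $L^{-1/2}$-net of the $\epsilon$-neighborhood in $V$ of $V_{\rm sing}\cap B(0,t)$. This net needs at most $C_t\epsilon^{1-r}(\epsilon\sqrt L)^r=C_t\epsilon L^{r/2}$ points. If the set is empty, take $\nu_2=\nu_1$.

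Let $\mathcal K_L(z,z^c)+\frac r2\ln L$ be the divergence of the true output law from this mixture, so that $I_L-\frac r2\ln L\le\mathbb E\mathcal K_L$. Using $\nu_1$ and (12), we have everywhere

$$\mathcal K_L\le C\ln(2+|z|)+\ln(1/\eta).\tag{16}$$

Now let $(z_L,z_L^c)\to(z,z^c)$. If $z\in V_{\rm sing}\cap B(0,t)$, the component $\nu_2$ and (12) give $\limsup\mathcal K_L\le\ln(C_t\epsilon/\eta)$. If $z\in V_{\rm reg}$, restrict the first component to $B(z_L,a/\sqrt L)$ and use (14). This gives

$$\limsup\mathcal K_L\le-\ln\big((1-2\eta)\varphi(z)\big)-\kappa(z,z^c).$$

By Skorokhod's representation, we may assume that the inputs converge almost surely. The right side of (16) is uniformly integrable, so the reverse Fatou lemma applies.

If $z\in V_{\rm sing}$ with positive probability under $\pi$, take $t$ large and let $\epsilon\to0$. The left side of (15) is then $-\infty$. Otherwise it is at most $\mathbb E\{-\ln\varphi(z)\}-\mathbb E\kappa-\ln(1-2\eta)$.

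Take $\varphi\propto e^{\chi(z)}(1+|z|)^{-r-1}$, with $\chi$ bounded and continuous on $V_{\rm reg}$. The Donsker–Varadhan formula for relative entropy shows that the infimum of $\mathbb E\{-\ln\varphi(z)\}$ over $\chi$ is $h_S(z)$. Letting $\eta\to0$ proves (15).

*3) Lower bound.* Fix a product law $\pi$ with finite second moments and $\mathcal I_S(\pi)>-\infty$. We prove that $I_L-\frac r2\ln L$ converges to the right side of (15).

For any conditional subprobability density $\psi$ on $V$ given $(\mathbf y,z^c)$, we have $I_L\ge h_S(z)+\mathbb E\ln\psi(z)$. Let $\tilde z\in\mathcal E$ be the least-squares fit to the matrices $\mathbf y_l\mathbf y_l^H-\mathbf I-z^c(\mathsf R^{(l)})$. For large $L$ it is unbiased, and

$$\mathbb E\{L|\tilde z-z|^2\mid\mathbf x\}\le C(1+|\mathbf x|^2)^2.\tag{17}$$

Choose $\psi=(1-\eta)\psi_1+\eta\psi_2$. For $a\ge1$, let $\psi_1$ be the likelihood normalized on $V\cap B(\tilde z,a/\sqrt L)$, or zero if this set is null. Let

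$$\psi_2(z')=cL^{r/2}\big(1+\sqrt L|z'-\tilde z|\big)^{-r-1}.$$

By the volume bound on $V$, this has mass at most one for a small constant $c$.

Put $X_L=\frac r2\ln L-\ln\psi(z)$. The component $\psi_2$ gives

$$X_L\le\bar X_L:=C+\ln(1/\eta)+(r+1)\ln\big(1+\sqrt L|\tilde z-z|\big).$$

By (17), the conditional root mean square of $\bar X_L$ is at most $C_\eta\ln(2+|\mathbf x|)$.

Fix $\mathbf x$ with $z\in V_{\rm reg}$, which holds almost surely. On the event $\sqrt L|\tilde z-z|<a$, the component $\psi_1$ gives $X_L\le\Lambda_{L,2a}-\ln(1-\eta)$. The complementary event has probability at most $C_{\mathbf x}/a^2$. On it we use $X_L\le\bar X_L$ and $\Lambda_{L,2a}\ge\Lambda_{L,1}$. The Cauchy–Schwarz inequality and (14) then give

$$\limsup_L\mathbb E\{X_L\mid\mathbf x\}\le\kappa(z,z^c)-\ln(1-\eta)+C_{\mathbf x,\eta}/a.$$

Apply the reverse Fatou lemma in $L$ and then in $a$, with dominating function $C_\eta\ln(2+|\mathbf x|)$. Finally let $\eta\to0$. We obtain

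$$\liminf\big(I_L-\tfrac r2\ln L\big)\ge h_S(z)-\mathbb E\kappa=\mathcal I_S(\pi)-\tfrac r2\ln(2\pi e).$$

*4) Completion of the proof.* For fixed inputs, (3) is a polymatroid. The weighted sum capacity is therefore

$$\frac1\tau\sup\sum_j\alpha_jI(\mathbf x_{S_j};\mathbf y\mid\mathbf x_{S_j^c},Q).$$

By Carathéodory's theorem, $K+2$ values of $Q$ suffice. Step 3, applied to each value of $Q$, proves the lower bound in (8).

For the upper bound, take asymptotically optimal inputs and pass to a subsequence on which the probabilities of $Q$ converge. Suppose that a value of $Q$ has probability $\epsilon_L\to0$. Its conditional power is $O(1/\epsilon_L)$, so by (16) it contributes at most $C\epsilon_L\ln(2+1/\epsilon_L)\to0$ after the $\ln L$ term is subtracted.

For the other values, the conditional laws have bounded second moments. Along a further subsequence they converge weakly to product laws, which satisfy the power constraints by Fatou's lemma. Applying (15) proves the upper bound in (8).

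It remains to check that the supremum is finite. It is bounded above because $h_S(z)\le C+(r+1)\mathbb E\ln(1+|z|)$ and $\ln\det F_S\le0$. The Jacobian of $f_S$ has rank $r$ at some point, so $W\ge cL^{r/2}$ in Appendix B. Gaussian inputs therefore give $I_L\ge\frac r2\ln L-C$, and (15) shows that they have $\mathcal I_S>-\infty$ for every $S$. ∎
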